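\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title[P\'olya's conjecture for spectral sets]{Spectral sets, local translations, and P\'olya's eigenvalue conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvalues of the Laplacian on open sets $\Omega\subset\br^d$ of finite measure which are spectral, that is, for which $L^2(\Omega)$ has an orthogonal basis of exponentials. P\'olya conjectured that the leading term in Weyl's law bounds every Dirichlet eigenvalue from below and every Neumann eigenvalue from above. This is known for domains that tile space. We prove both halves of the conjecture for all spectral sets, with strict inequalities in every dimension $d\geq2$ and with no assumption on the boundary. The corresponding bounds hold for systems with constant coefficients. To show that the result goes beyond the tiling theorem, we construct in every dimension $d\geq3$ a connected polyhedral spectral domain whose congruent copies cannot tile space.
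\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intr}

We relate two ways of attaching a spectrum to a non-empty open set $\Omega\subset\br^d$ of finite measure $|\Omega|$. The first is through the Laplacian. For $k\geq1$ put
\[
\lambda_k(\Omega)=\inf_{\substack{V\subset C_c^\infty(\Omega)\\ \dim V=k}}\ \max_{0\ne u\in V}\frac{\|\nabla u\|^2}{\|u\|^2},
\qquad
\mu_k(\Omega)=\inf_{\substack{V\subset H^1(\Omega)\\ \dim V=k}}\ \max_{0\ne u\in V}\frac{\|\nabla u\|^2}{\|u\|^2}.
\]
The $\lambda_k$ are the Dirichlet eigenvalues. The $\mu_k$ are the Neumann eigenvalues, or the min-max values if the Neumann spectrum is not discrete. The second way is through the exponentials $e_\gamma(x)=e^{2\pi i\gamma\cdot x}$, where one asks for a set of frequencies $\gamma$ giving an orthogonal basis of $L^2(\Omega)$.

Each of these comes with a conjecture in which tilings play a part. Let $\omega_d$ be the volume of the unit ball.

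\begin{conjecture}[P\'olya \cite{Po54}]\label{conp}
For all $k\geq1$,
\[
\mu_{k+1}(\Omega)\leq 4\pi^2\Big(\frac{k}{\omega_d|\Omega|}\Big)^{2/d}\leq\lambda_k(\Omega).
\]
\end{conjecture}

P\'olya \cite{Po61} proved the Dirichlet inequality when congruent copies of $\Omega$ tile space. He proved the Neumann inequality for regular tilings, and that restriction was later removed \cite{Ke66,Fi20}. For arbitrary domains the bounds hold in an averaged form, by work of Berezin \cite{Be72}, Li and Yau \cite{LY83} and Kr\"oger \cite{Kr92}.

The non-tiling cases that are known include certain Cartesian products \cite{La97,HW}, the families in \cite{FS23}, balls \cite{FLPS23,FLPS26,Li26a}, and annuli and spherical shells \cite{FLPSa,DS26,Li26b,Li26c}. Recently Tang and Wang \cite{TW26} obtained the Dirichlet inequality for simply connected planar domains. See \cite{Kre26} for a survey.

Fuglede \cite{Fu74} conjectured that $L^2(\Omega)$ has an orthogonal basis of exponentials exactly when $\Omega$ tiles by translations. Had this been so, Conjecture \ref{conp} for such sets would have followed from the tiling theorem. It is so for convex bodies \cite{LM22}. In general it is false, as was shown by Tao \cite{Ta04} for $d\geq5$, by Kolountzakis and Matolcsi \cite{KM06} for $d\geq 3$, and by Zhang \cite{Zh26} for $d=2$. Greenfeld and Kolountzakis \cite{GK23} obtained connected counterexamples by adding two dimensions.

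In this paper we show that the basis alone is enough for P\'olya's inequalities. We address three questions. (1) How are the frequencies of the basis placed relative to the numbers $\lambda_k$ and $\mu_k$? (2) Which operators other than the Laplacian obey the same bounds? (3) Are there connected domains to which the result applies, but which do not tile even when rotations and reflections are allowed?

\begin{definition}
The set $\Omega$ is called \emph{spectral} if there is a set $\Gamma\subset\br^d$ such that $\{e_\gamma\,|\,\gamma\in\Gamma\}$ is an orthogonal basis of $L^2(\Omega)$. We then call $\Gamma$ a \emph{spectrum} for $\Omega$.
\end{definition}

\begin{theorem}\label{thmain}
Let $d\geq2$ and let $\Omega\subset\br^d$ be a spectral open set of finite measure. Then for all $k\geq1$,
\[
\mu_{k+1}(\Omega)< 4\pi^2\Big(\frac{k}{\omega_d|\Omega|}\Big)^{2/d}<\lambda_k(\Omega).
\]
\end{theorem}

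The set may be unbounded and its boundary is arbitrary. The proof is short. Its ingredients are classical: Parseval's identity as in \cite{Be72,LY83}, exponentials as trial functions as in \cite{Kr92}, and the self-adjoint extensions of \cite{Fu74}. For a lattice tile it reduces to the familiar comparison with Floquet--Bloch boundary conditions. We do not settle Conjecture \ref{conp} for general domains.

The paper is organized as follows. In section \ref{seclt} we recall the group of local translations of a spectral set and prove an averaging formula for its spectra. In section \ref{seceig} we use these to count eigenvalues, first for general systems (Theorem \ref{thsys}) and then for the Laplacian. In section \ref{secex} we construct the non-tiling domains (Theorem \ref{thex}).

\section{Local translations of a spectral set}\label{seclt}

Spectral sets first appeared in the problem of extending the operators $D_j=\frac1{2\pi i}\partial_j$ from $C_c^\infty(\Omega)$ to commuting self-adjoint operators on $L^2(\Omega)$ \cite{Fu74,Pe87}. A spectrum provides such an extension, and so does each of its translates. In this section we describe the resulting family and average over it.

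Throughout sections \ref{seclt} and \ref{seceig}, $\Omega$ is open and of finite measure, and $\Gamma$ is a spectrum for $\Omega$. We write $\hat u(\xi)=\int_\Omega u\,\overline{e_\xi}\,dx$. Parseval's identity reads
\begin{equation}\label{eqpar}
\|u\|^2=\frac1{|\Omega|}\sum_{\gamma\in\Gamma}|\hat u(\gamma)|^2,\qquad(u\in L^2(\Omega)).
\end{equation}
Multiplication by $e_{-t}$ is unitary, so $\Gamma-t$ is a spectrum for every $t\in\br^d$. The Fourier transform $\hat\chi_\Omega$ of the indicator function is continuous, is non-zero at $0$, and vanishes at the non-zero points of $\Gamma-\Gamma$. Hence every bounded set contains only finitely many points of $\Gamma$.

\begin{definition}[{\cite{Fu74,Pe87,JP99}}]
The \emph{group of local translations} associated with $\Gamma$ is the unitary group on $L^2(\Omega)$ given by
\[
U(s)e_\gamma=e_\gamma(s)e_\gamma,\qquad(s\in\br^d,\ \gamma\in\Gamma).
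\]
Its generators $H=(H_1,\dots,H_d)$ are the commuting self-adjoint operators with $H_je_\gamma=\gamma_je_\gamma$.
\end{definition}

\begin{proposition}[{\cite{Fu74}}]\label{prloc}
Let $u\in C_c^\infty(\Omega)$. Then $U(s)u=u(\cdot+s)$ for all small $s$. For every polynomial $p$,
\begin{equation}\label{eqloc}
\widehat{p(D)u}(\gamma)=p(\gamma)\hat u(\gamma),\qquad(\gamma\in\Gamma).
\end{equation}
\end{proposition}

\begin{proof}
For small $s$ the function $u(\cdot+s)$ is supported in $\Omega$, and its Fourier transform at $\gamma$ is $e_\gamma(s)\hat u(\gamma)$. This is the first assertion. Differentiating at $s=0$ gives the second.
\end{proof}

Thus $p(H)$ agrees with $p(D)$ both on test functions and on finite sums of the $e_\gamma$. The first fact will give the Dirichlet bound and the second the Neumann bound.

\subsection{Averages over the translates of a spectrum}

For a Borel function $\varphi:\br^d\to[0,\infty)$, let
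\[
S_\varphi(t)=\sum_{\gamma\in\Gamma}\varphi(\gamma-t),\qquad w(t)=\frac{|\hat\chi_\Omega(t)|^2}{|\Omega|}.
\]
By Plancherel's theorem $w$ is a probability density. It is even, continuous, and positive near $0$.

\begin{lemma}\label{lemav}
For every $s\in\br^d$,
\[
\int_{\br^d}S_\varphi(t)\,w(t-s)\,dt=|\Omega|\int_{\br^d}\varphi(\xi)\,d\xi .
\]
\end{lemma}

\begin{proof}
Taking $u=e_\xi$ in \eqref{eqpar} gives the standard identity $\sum_\gamma w(\gamma-\xi)=|\Omega|$ for all $\xi$. Substitute $\xi=\gamma-t$ in each term on the left. By Tonelli's theorem we obtain
\[
\int\varphi(\xi)\sum_{\gamma\in\Gamma} w(\gamma-\xi-s)\,d\xi=|\Omega|\int\varphi(\xi)\,d\xi.\qedhere
\]
\end{proof}

\begin{corollary}\label{corball}
Let $d\geq2$ and $r>0$. Put
\[
n_r(t)=\#\{\gamma\in\Gamma\,|\,|\gamma-t|<r\},\qquad W=|\Omega|\,\omega_dr^d.
\]
Then both $\{n_r<W\}$ and $\{n_r>W\}$ have positive measure.
\end{corollary}

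\begin{proof}
Suppose that one of the two sets is null. Then $n_r-W$ has one sign almost everywhere. By Lemma \ref{lemav} its integral against $w(\cdot-s)$ vanishes for every $s$. Since $w>0$ near $0$, it follows that $n_r=W$ almost everywhere.

Fix $\gamma_0\in\Gamma$. Only finitely many of the other spheres $|t-\gamma|=r$ meet the sphere $|t-\gamma_0|=r$. As $d\geq2$, each meets it in a set of surface measure zero. So some point of the sphere about $\gamma_0$ lies on no other. Near that point $n_r$ takes two different values on the two sides of the sphere, a contradiction.
\end{proof}

\section{Counting eigenvalues}\label{seceig}

In the tiling proof one compares $\Omega$ with a large cube containing many copies of it. Here the comparison operator acts on $\Omega$ itself. It is a polynomial in the generators $H$, so its eigenvalues can be read off from $\Gamma$. The argument does not depend on the form of the symbol, and we give it for systems.

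\begin{definition}\label{defq}
Let $P_+(\xi)$, $P_-(\xi)$ and $R(\xi)$ be matrices of polynomials on $\br^d$, each with $m$ columns. A smooth function $u:\Omega\to\bc^m$ is \emph{admissible} if all its derivatives are in $L^2(\Omega)$ and $R(D)u=0$. For such $u$ put
\[
Q(u)=\|P_+(D)u\|^2-\|P_-(D)u\|^2.
\]
Let $N_{\rm Neu}(Q)$ be the supremum of the dimensions of the spaces of admissible functions on which $Q$ is negative definite. Define $N_{\rm Dir}(Q)$ in the same way, using only compactly supported functions. For $\xi\in\br^d$, let $\nu(\xi)$ be the number of negative eigenvalues of the Hermitian form
\[
q_\xi(v)=|P_+(\xi)v|^2-|P_-(\xi)v|^2,\qquad(v\in\ker R(\xi)).
\]
\end{definition}

The function $\nu$ is semialgebraic, hence Borel.

\begin{theorem}\label{thsys}
For every $t\in\br^d$,
\begin{equation}\label{eqsand}
N_{\rm Dir}(Q)\leq\sum_{\gamma\in\Gamma}\nu(\gamma-t)\leq N_{\rm Neu}(Q).
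\end{equation}
Consequently,
\begin{equation}\label{eqweyl}
N_{\rm Dir}(Q)\leq|\Omega|\int_{\br^d}\nu(\xi)\,d\xi\leq N_{\rm Neu}(Q).
\end{equation}
\end{theorem}

\begin{proof}
Since $\Gamma-t$ is again a spectrum, we may take $t=0$ in \eqref{eqsand}. Let $V_\gamma\subset\ker R(\gamma)$ be the span of the eigenvectors of $q_\gamma$ with negative eigenvalues. Let $X$ be the space of finite sums
\[
f=\sum_\gamma e_\gamma v_\gamma,\qquad v_\gamma\in V_\gamma .
\]
Then $\dim X=\sum_\gamma\nu(\gamma)$, which may be infinite.

Every $f\in X$ is admissible, and $P_\pm(D)f=\sum_\gamma e_\gamma P_\pm(\gamma)v_\gamma$. By the orthogonality of the exponentials,
\[
Q(f)=|\Omega|\sum_\gamma q_\gamma(v_\gamma).
\]
This is negative unless $f=0$. Hence $N_{\rm Neu}(Q)\geq\dim X$.

Now let $u$ be admissible, compactly supported and orthogonal to $X$. By \eqref{eqloc}, $\hat u(\gamma)\in\ker R(\gamma)$. Also $\hat u(\gamma)\perp V_\gamma$, and therefore $q_\gamma(\hat u(\gamma))\geq0$. Applying \eqref{eqpar} and \eqref{eqloc} to the components of $P_\pm(D)u$, we get
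\[
Q(u)=\frac1{|\Omega|}\sum_\gamma q_\gamma(\hat u(\gamma))\geq0 .
\]
If $X$ has finite dimension, every space of larger dimension contains a non-zero vector orthogonal to $X$. Hence $N_{\rm Dir}(Q)\leq\dim X$, and this is trivial if $\dim X=\infty$. This proves \eqref{eqsand}.

Finally, integrate \eqref{eqsand} against the probability density $w$. Lemma \ref{lemav} gives \eqref{eqweyl}.
\end{proof}

For the Laplacian, \eqref{eqsand} says that the distances from an arbitrary point to the spectrum lie between the Neumann and the Dirichlet frequencies.

\begin{corollary}\label{corint}
For $t\in\br^d$, let $\rho_1(t)\leq\rho_2(t)\leq\dots$ be the numbers $|\gamma-t|$, $\gamma\in\Gamma$, listed with multiplicity. Then
\[
\mu_k(\Omega)\leq4\pi^2\rho_k(t)^2\leq\lambda_k(\Omega),\qquad(k\geq1,\ t\in\br^d).
\]
\end{corollary}

\begin{proof}
Apply \eqref{eqsand} with $m=1$, $R=0$ and
\[
Q(u)=\|\nabla u\|^2-4\pi^2r^2\|u\|^2.
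\]
The middle term of \eqref{eqsand} is then $n_r(t)$. If $r=\rho_k(t)$, then $n_r(t)\leq k-1$. So $Q$ is negative definite on no $k$-dimensional space of test functions, and $\lambda_k\geq4\pi^2r^2$. If $r>\rho_k(t)$, then $n_r(t)\geq k$. So $Q$ is negative definite on a $k$-dimensional subspace of $H^1(\Omega)$, and $\mu_k<4\pi^2r^2$. Let $r$ decrease to $\rho_k(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Choose $r$ with $|\Omega|\omega_dr^d=k$. By Corollary \ref{corball} there is a point $t$ with $n_r(t)\leq k-1$ which lies on none of the spheres $|t-\gamma|=r$. Then $\rho_k(t)>r$. By the same corollary there is a point $t'$ with $n_r(t')\geq k+1$, so that $\rho_{k+1}(t')<r$. Corollary \ref{corint} now gives
\[
\mu_{k+1}(\Omega)\leq4\pi^2\rho_{k+1}(t')^2<4\pi^2r^2<4\pi^2\rho_k(t)^2\leq\lambda_k(\Omega).\qedhere
\]
\end{proof}

\begin{corollary}
Let $d\geq 2$ and let $\Omega_0\subset\br^d$ be open and of finite measure. Suppose that the union of finitely many disjoint congruent copies of $\Omega_0$ is spectral. Then the inequalities of Theorem \ref{thmain} hold for $\Omega_0$.
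\end{corollary}

\begin{proof}
Let $\Omega$ be the union and $l$ the number of copies. Then $|\Omega|=l|\Omega_0|$, $\lambda_{lk}(\Omega)=\lambda_k(\Omega_0)$ and $\mu_{lk+1}(\Omega)=\mu_{k+1}(\Omega_0)$. Apply Theorem \ref{thmain} with index $lk$.
\end{proof}

\begin{remark}
The first inequality in \eqref{eqweyl} gives the analogue of P\'olya's bound for other classical problems on a spectral set. For the clamped polyharmonic operator $(-\Delta)^l$, the number of eigenvalues below $E$ is at most
\[
(2\pi)^{-d}\omega_d|\Omega|\,E^{d/(2l)}.
\]
For the Stokes operator, defined as the Friedrichs extension from divergence-free test fields, take $R(\xi)v=\xi\cdot v$. The number of eigenvalues below $E$ is then at most $(d-1)(2\pi)^{-d}\omega_d|\Omega|\,E^{d/2}$.
\end{remark}

Bounded spectral sets and bounded translational tiles both tile their complements weakly, in the sense of Lev and Matolcsi \cite{LM22}. This suggests a question which we cannot answer.

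\begin{question}
Let $\Omega$ be a bounded open set, and suppose that $\chi_\Omega*\tau=1-\chi_\Omega$ almost everywhere for some positive measure $\tau$. Does $\Omega$ satisfy Conjecture \ref{conp}?
\end{question}

\section{Spectral domains that do not tile}\label{secex}

The usual counterexamples to Fuglede's conjecture do not by themselves show that Theorem \ref{thmain} is new. They may be disconnected, with components that tile. They are also designed to rule out only tilings by translations, while P\'olya's theorem allows all isometries. In this section we remove both objections.

We join the components by thin bridges, an idea used by Greenfeld and Kolountzakis \cite{GK23}; here no extra dimensions are needed. We then use the familiar device of bumps and dents to rule out rotations and reflections. The starting point is the following result.

\begin{theorem}[Kolountzakis--Matolcsi \cite{KM06}]\label{thkm}
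There is a finite set $A\subset\bz^3$ which does not tile $\bz^3$ by translations, and a set $\Gamma_0\subset\br^3$ such that the restrictions $e_\gamma|_A$, $\gamma\in\Gamma_0$, form an orthogonal basis of $\bc^A$.
\end{theorem}

The set $A\times\{0\}$ has the same two properties in $\bz^d$ for each $d>3$, since a tiling of $\bz^d$ would restrict to a tiling of $\bz^3\times\{0\}$.

\begin{theorem}\label{thex}
For every $d\geq3$ there is a bounded connected open set $\Omega\subset\br^d$, the interior of a polyhedron, such that:
\begin{enumerate}
\item $\Omega$ is spectral, and so satisfies both of P\'olya's inequalities;
\item $\br^d$ cannot be tiled by congruent copies of $\Omega$;
\item $\Omega$ is not congruent to a Cartesian product of sets of lower dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A\subset\bz^d$ and $\Gamma_0$ be as above, and let $b_1,\dots,b_d$ be the standard basis. By a polyhedron we mean a finite union of $d$-dimensional compact convex polytopes. We first make a tile whose translates by $A$ hang together.

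\begin{lemma}\label{lembr}
There is a polyhedron $T_0$, obtained from the unit cube by modifications along finitely many thin rods, such that:
\begin{enumerate}
\item[(a)] the translates $T_0+n$, $n\in\bz^d$, tile $\br^d$;
\item[(b)] the interior of $T_0$ is connected;
\item[(c)] for every non-zero $v\in A-A$, the sets $T_0$ and $T_0+v$ share a $(d-1)$-dimensional piece of boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
List the non-zero elements of $A-A$ as $v_1,\dots,v_l$. Choose points $p_j,p_j'\in(0,1)^d$, and let $I_j$ be the segment from $p_j$ to $p_j'+v_j$. Since $d\geq3$, for a generic choice the segments $I_j+n$ ($1\leq j\leq l$, $n\in\bz^d$) are pairwise disjoint and avoid all faces of codimension two of the integer cubes. They cross the facets transversally.

For small $\epsilon>0$, the convex rods $W_j=I_j+[-\epsilon,\epsilon]^d$ also have pairwise disjoint integer translates. Put
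\[
G=(0,1)^d\setminus\bigcup_{j,n}(W_j+n),\qquad T_0=\overline G\cup W_1\cup\dots\cup W_l .
\]
The integer translates of $\overline G$ tile the complement of all the rods. This gives (a).

The set $G$ is connected when $\epsilon$ is small. Indeed, the part of a rod inside the cube is a thin prism, and each of its ends is either free or cut off by one facet. A thin layer surrounding it in the open cube is connected, because $d-1\geq2$, and this layer meets no other rod. So a path in the open cube can be rerouted around each rod that it meets.

Near $p_j$ the rod $W_j$ shares a $(d-1)$-dimensional piece of boundary with $\overline G$. Near $p_j'+v_j$ it shares one with $\overline G+v_j$. This gives (b) and (c).
\end{proof}

For a polyhedron $X$, let $\theta(X,x)$ be its density at $x$, that is, the normalized solid angle of its tangent cone at $x$. We now add to the tile some very sharp spikes, each of which fits its dent in only one way.

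\begin{lemma}\label{lemkey}
There are a polyhedron $T$ satisfying {\rm(a)--(c)}, a number $c>0$, points $z_1,\dots,z_d$, and simplicial cones $K_1,\dots,K_d$ with normalized solid angles $\theta_1,\dots,\theta_d$, such that:
\begin{enumerate}
\item[(d)] near $z_i$, the tile $T-b_i$ coincides with $z_i+K_i$, and $T$ coincides with the closure of the complement of this cone;
\item[(e)] $\theta(T,x)\geq c$ for every $x\in T$ other than the tips $z_i+b_i$;
\item[(f)] $\max_i\theta_i<\min\{c,\ 2\min_i\theta_i\}$, and any two non-zero vectors of $K_i$ form an acute angle;
\item[(g)] if an orthogonal map takes $K_j$ onto $K_i$, then $j=i$ and the map is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i$, choose a point $y_i$ in the relative interior of the facet $x_i=0$ of the unit cube, away from all the rods. Choose $\delta>0$ so small that the integer translates of the balls $B(y_i,\delta)$ are pairwise disjoint and miss the rods, and that $B(y_i,\delta)$ meets no other facet of an integer cube. In this ball the tiling consists of $T_0$ on the side $x_i\geq0$ and $T_0-b_i$ on the other side.

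Let $S_i$ be the simplex with apex $z_i=y_i+\frac\delta2b_i$ whose base is a regular $(d-1)$-simplex of small diameter $\eta$, centred at $y_i$ in the hyperplane $x_i=0$. Let $K_i$ be the tangent cone of $S_i$ at $z_i$. Put
\[
T=\overline{T_0\setminus\bigcup_iS_i}\ \cup\ \bigcup_i(S_i+b_i).
\]
Thus each $S_i$ is transferred from $T_0$ to its neighbour $T_0-b_i$. Properties (a)--(c) persist, and (d) holds.

We check (e) with a constant independent of $\eta$. Outside the balls, $T$ agrees with the fixed polyhedron $T_0$. On the side wall of a dent the density is at least $\frac12$, since $S_i$ is convex. On the rim of a dent it is at least $\frac14$, since the dihedral angles along the base of $S_i$ are acute. At the foot of a spike it is at least $\frac12$. At the remaining points of a spike, other than its tip, the tangent cones converge as $\eta\to0$ to tangent cones of a prism over a regular simplex. So their solid angles are bounded below.

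The $\theta_i$ are all equal and tend to $0$ with $\eta$, so (f) holds for small $\eta$. Fix such an $\eta$. Now move the vertices of the bases slightly within their hyperplanes, so that the angles between pairs of edges of $K_1,\dots,K_d$ are all different. After a slight decrease of $c$, properties (a)--(f) still hold.

An orthogonal map of $K_j$ onto $K_i$ takes edges to edges and preserves angles. So $j=i$, and the map preserves every unordered pair of edges. As there are $d\geq3$ edges, it fixes each of them. This gives (g).
\end{proof}

We return to the theorem, and let $\Omega$ be the interior of the polyhedron $T+A$. By (b) and (c), $\Omega$ is connected.

To prove (1), identify $L^2(\Omega)$ with $L^2(T)\otimes\bc^A$. For $\gamma\in\Gamma_0$ and $n\in\bz^d$ we have
\[
e_{\gamma+n}(x+a)=e_{\gamma+n}(x)\,e_\gamma(a),\qquad(x\in T,\ a\in A).
\]
For fixed $\gamma$, the functions $e_{\gamma+n}$ form an orthogonal basis of $L^2(T)$, by (a). The functions $e_\gamma|_A$ form an orthogonal basis of $\bc^A$. Hence $\Gamma_0+\bz^d$ is a spectrum for $\Omega$, and Theorem \ref{thmain} applies.

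By (d) and (e), the only points of $\overline\Omega$ with density less than $c$ are the exposed tips
\begin{equation}\label{eqtip}
z_j+b_j+a,\qquad a\in A,\quad a+b_j\notin A.
\end{equation}
At such a point the tangent cone is $K_j$. Exposed tips exist because $A$ is finite. The tangent cone of a Cartesian product contains two orthogonal non-zero vectors, and by (f) the cone $K_j$ does not. This proves (3).

To prove (2), suppose that congruent copies of $\Omega$ tile $\br^d$. Such a tiling is locally finite, and we may assume that $\Omega$ is one of the tiles. Let $\mathcal T$ be the set of those $t\in\bz^d$ for which $\Omega+t$ is a tile. The sets $A+t$, $t\in\mathcal T$, are pairwise disjoint. We claim that
\begin{equation}\label{eqcl}
(A+\mathcal T)-b_i\subset A+\mathcal T,\qquad(1\leq i\leq d).
\end{equation}

Take $a\in A$ and $t\in\mathcal T$. If $a-b_i\in A$, there is nothing to prove. Otherwise, by (d), the tile $\Omega+t$ leaves uncovered at $x=z_i+a+t$ exactly the cone $x+K_i$. The densities at $x$ of the other tiles add up to $\theta_i<c$. So each tile that contributes has an exposed tip at $x$. By (f), there is exactly one such tile, and its tangent cone at $x$ must be $K_i$.

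Write this tile as $g(\Omega)$, where the isometry $g$ sends a tip $z_j+b_j+a'$ from \eqref{eqtip} to $x$. The linear part of $g$ takes $K_j$ onto $K_i$. By (g), $j=i$ and $g$ is the translation by
\[
t'=t+a-a'-b_i\in\bz^d .
\]
Thus $t'\in\mathcal T$ and $a+t-b_i=a'+t'$. This proves \eqref{eqcl}.

By \eqref{eqcl}, the disjoint sets $A+t$, $t\in\mathcal T$, cover a translate of the negative orthant of $\bz^d$. Hence the sets $\mathcal T+(n,\dots,n)$ give packings by $A$ which cover any prescribed finite set once $n$ is large. A subsequence of their indicator functions converges pointwise. Since $A$ is finite, the limit is a tiling of $\bz^d$ by translates of $A$. This contradicts Theorem \ref{thkm}.
\end{proof}

\end{document}
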